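\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\def\Aut{\mathrm{Aut}}
\def\dom{\mathrm{dom}}
\def\cD{\mathcal D}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cT{\mathcal T}
\def\F{\mathbb F}
\def\R{\mathbb R}
\def\eps{\epsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Orbit equivalence classes of actions of strongly treeable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an infinite strongly treeable group. We show that every ergodic treeable equivalence relation with the same cost as $G$ is generated by a free action of $G$, and that the actions generating it are weakly dense. This extends theorems of Ornstein--Weiss and Hjorth. It also answers a question of L.~Bowen: every free action of $G$ has a weakly dense orbit-equivalence class.
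\end{abstract}

\section{Introduction}

Fix a standard non-atomic probability space $(X,\mu)$ and a countable group $G$. All actions and equivalence relations below preserve a probability measure, and null sets are ignored; in particular ``free'' means essentially free. We write $A(G,X,\mu)$ for the space of actions of $G$ on $(X,\mu)$ with the weak topology \cite{Ke10}. A basic neighborhood of an action $b$ is given by a finite partition $\cP$ of $X$, a finite set $S\subset G$ and $\eps>0$. It consists of the actions $a$ with
\begin{equation}\label{eq:nbhd}
|\mu(P\cap a_g^{-1}P')-\mu(P\cap b_g^{-1}P')|<\eps\qquad (g\in S,\ P,P'\in\cP).
\end{equation}

\subsubsection*{Treeability}

An equivalence relation is \emph{treeable} if its classes are the components of a measurable forest. The group $G$ is \emph{strongly treeable} if the orbit relation of each of its free actions is treeable. By Gaboriau's work \cite{Ga00,Ga02}, all free actions of an infinite strongly treeable group have the same cost, namely $1+\beta_1^{(2)}(G)$. We call this number the cost of $G$.

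Free products of amenable groups are strongly treeable. So are surface groups, finitely generated groups with a planar Cayley graph, and finitely generated elementarily free groups \cite{CGMT21}. The class is closed under finite-index extensions \cite{CTT26}.

\subsubsection*{Orbit-equivalence}

Two actions are \emph{orbit-equivalent} if an isomorphism of measure spaces carries the orbits of one onto those of the other. Let $[a]_{OE}\subset A(G,X,\mu)$ denote the class of $a$. Ornstein and Weiss \cite{OW80} proved that every infinite amenable group generates, by a free action, the ergodic hyperfinite relation. This is the only ergodic treeable relation of cost $1$. Hjorth \cite{Hj06} proved that $\F_n$ generates, by a free action, every ergodic treeable relation of cost $n$. Miller--Tserunyan \cite{MT17} and Wr\'obel \cite{Wr26} obtained such actions of $\F_n$ with additional ergodic properties.

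Bowen \cite{Bo15} showed that $[a]_{OE}$ is dense whenever $a$ is a free action of a free group. He also observed that superrigidity rules this out for many other groups, and he asked whether it holds for all strongly treeable groups \cite[Question 1]{Bo15}. Moriyama \cite{Mo19} verified it for free products of infinite abelian groups. In these cases an action can be modified one free factor at a time.

\subsubsection*{Results}

We answer Bowen's question affirmatively.

\begin{thm}\label{thm:main}
Let $G$ be a countably infinite strongly treeable group and let $a\in A(G,X,\mu)$ be free. Then $[a]_{OE}$ is dense in $A(G,X,\mu)$.
\end{thm}

This follows from a stronger statement, in which no action of $G$ is given in advance.

\begin{thm}\label{thm:gen}
Let $G$ be a countably infinite strongly treeable group. Let $R$ be an ergodic treeable equivalence relation on $(X,\mu)$ whose cost equals the cost of $G$. Then the free actions of $G$ with orbit relation exactly $R$ form a dense subset of $A(G,X,\mu)$.
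\end{thm}

So the orbit relations of a strongly treeable group depend only on its cost.

\begin{cor}\label{cor:OW}
Let $G,G'$ be countably infinite strongly treeable groups. If their costs are equal then every free action of $G$ is orbit-equivalent to a free action of $G'$. If not, then no free action of $G$ is.
\end{cor}

\begin{remark}
The group need not be finitely generated or split in any way, and its cost may be infinite. The proof of Theorem \ref{thm:gen} uses only that the Bernoulli shift $[0,1]^G$ is treeable.
\end{remark}

\begin{question}
Is the converse of Theorem \ref{thm:main} true? That is, must an infinite group be strongly treeable if all of its free actions have dense orbit-equivalence classes?
\end{question}

\subsection{A special case}

Here is a short proof of Theorem \ref{thm:gen} for $G=\F_n=\gen{s_1,\dots,s_n}$, using facts recalled in \S\ref{sec:prelim}. A treeing of $R$ contains an ergodic hyperfinite subforest $H$. The full group of $\gen H$ is weakly dense in $\Aut(X,\mu)$. Hence $\gen H$ has a generator close to any prescribed $b(s_1)$. By sliding the endpoints of the remaining edges along $H$, we can arrange them into automorphisms close to $b(s_2),\dots,b(s_n)$. These $n$ maps generate $R$ freely.

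For a general group, the same sliding produces a treeing of $R$, labelled by elements of $G$, which looks locally like a treeing of a $G$-action. It satisfies the relations of $G$ only approximately, and two problems arise.

The first is to turn it into an exact action. In \S\ref{sec:comb} we show, using $\ell^2$-cocycles, that after a few edges are deleted each component embeds in $G$. The components can then be given independent $G$-indexed labels, and the treeing of the Bernoulli shift completes them to an action.

The second problem is that the deleted edges cut the long paths along which we slid, so the new action may miss much of $R$. We therefore add a sparse expander, which offers many alternative paths (\S\ref{sec:enlarge}). The choice among these paths depends on the random labels, but it carries little entropy. This is enough to transfer it back to $R$ (\S\ref{sec:transport}). Iterating the two steps proves the theorem (\S\ref{sec:proof}).

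\section{Graphings and frames}\label{sec:prelim}

Until \S\ref{sec:proof}, $G$ is a non-amenable strongly treeable group of cost $c\in(1,\infty]$.

A \emph{graphing} is a countable family $\Phi=(\phi_i)$ of measure-preserving bijections between subsets of $X$, called its generators. It is \emph{finite} if it has finitely many generators. We regard it as a set of edges $(x,\phi_ix)$, and we cut up or invert generators when convenient. Its \emph{mass} is $|\Phi|=\sum_i\mu(\dom\,\phi_i)$, and $\gen\Phi$ is the relation it generates. It is a \emph{forest}, and a \emph{treeing} of $\gen\Phi$, if no nonempty reduced word has fixed points. A subforest $K$ of a forest can be replaced by any other treeing of $\gen K$.

Suppose every component of $\Phi$ meets a set $D$, and let each point outside $D$ point to a neighbor closer to $D$. The resulting \emph{pointer forest} has exactly one point of $D$ in each component. Its components are finite and its mass is $1-\mu(D)$.

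We use the following known results.

\begin{thm}\label{thm:known}\
\begin{enumerate}
\item \cite{Ga00} Every treeing of $R$ has mass equal to the cost of $R$. A treeable relation with infinite classes is hyperfinite if and only if its cost is $1$.
\item (Tucker-Drob; see \cite{MT17,Ts22}) An ergodic graphing contains an increasing sequence of subgraphings with finite components whose union is ergodic. The averages of an integrable function over these components converge to its integral.
\item \cite{CI10} If $Q$ is a subrelation of the orbit relation of $[0,1]^G$, then the space splits into countably many $Q$-invariant sets, on each of which $Q$ is hyperfinite or strongly ergodic.
\end{enumerate}
\end{thm}

For a non-ergodic graphing, (2) applies to the ergodic components.

Let $H$ be an ergodic subforest of a treeing $T$. We may \emph{slide} the edges of $T\setminus H$, that is, move their endpoints within their $H$-components, and the result is a treeing of the same relation (cf.\ \cite{MT17}). By ergodicity, any set of such edges can be slid so as to form a bijection between any two given sets of the right measure.

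A \emph{labelling} assigns an element of $G$ to each edge, and its inverse to the reversed edge. The label of a path is the product of its edge labels, with later edges on the left. A treeing of a free action $\beta$ is always labelled so that an edge from $x$ to $\beta_gx$ has label $g$.

For partial bijections, $\phi^m\to\psi$ means that $\mu(D\cap(\phi^m)^{-1}D')\to\mu(D\cap\psi^{-1}D')$ for all $D,D'$. This is preserved by inversion and composition. For labelled graphings, $\Phi_m\to\Psi$ means:
\begin{itemize}
\item the $\Phi_m$ are finite, and their index sets increase to that of $\Psi$;
\item $\phi^m_i\to\psi_i$ for each $i$, and the same holds for the parts with any given label.
\end{itemize}

Given a graphing $\Phi$, let $\cT_x$ be the tree of reduced words defined at $x$. Put
$$Y_\Phi=\{(x,\xi):x\in X,\ \xi\in[0,1]^{\cT_x}\},$$
with independent uniform coordinates, and let $p:Y_\Phi\to X$ be the projection. Moving the root lifts $\Phi$ to a forest $\hat\Phi$ on $Y_\Phi$. This is a forest even when $\Phi$ has cycles. We regard each coordinate as a sequence of bits, or as countably many independent layers.

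When $\Phi$ is a treeing of $R$, this is the Bernoulli extension $\hat R$ on $\hat X$, which does not depend on the treeing. It has the same cost as $R$, and it is ergodic if $R$ is. The Bernoulli extension of $\hat R$ is isomorphic to $\hat R$ over $X$, and we identify the two.

For an action of $\F_2=\gen{v,v'}$, call $D$ \emph{$t$-invariant} if $\mu(D\vartriangle vD)+\mu(D\vartriangle v'D)<t$. Suppose $Y\to X$ is a factor map of $\F_2$-actions and $L^2(Y)\ominus L^2(X)$ is a multiple of the regular representation. By non-amenability:
\begin{equation}\label{eq:gap}
\text{a $t$-invariant subset of $Y$ is $t'$-close to the preimage of a $t'$-invariant set,}
\end{equation}
where $t'$ depends only on $t$ and tends to $0$ with $t$. This applies to the product of $X$ with a Bernoulli shift. It also applies to $Y_\Phi\to X$ when $v,v'$ are generators of $\Phi$, over any set which they permute, because $\F_2$ then permutes the non-constant Walsh functions freely.

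The next lemma comes from the proof that subrelations of treeable relations are treeable \cite{Ga00,JKL02}; see also \cite{Al10}.

\begin{lem}\label{lem:kurosh}
If $T$ is a treeing of $R$ and $Q\subset R$ is a subrelation, then $T\cap Q$ is contained in a treeing of $Q$.
\end{lem}

\begin{proof}
Given a $Q$-class $C$, let each other point of its $R$-class point to a neighbor closer to $C$, using the first available generator. This partitions the $R$-class into subtrees containing one point of $C$ each. Contracting them gives a tree on $C$ which contains every edge of $T$ with both ends in $C$.
\end{proof}

We also need the Ab\'ert--Weiss theorem \cite{AW13} in the following form.

\begin{lem}\label{lem:AW}
Let $T=(t_j)$ be a treeing. There are isomorphisms $\iota_m:X\to\hat X$ such that $\iota_mt_j\iota_m^{-1}\to\hat t_j$ for all $j$, and $\iota_m(D)\vartriangle p^{-1}D$ has measure tending to $0$ for all $D\subset X$.
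\end{lem}

\begin{proof}
Let $\cQ$ be a finite partition of $\hat X$ determined by a finite partition of $X$ and finitely many bits. Such partitions are dense. Give independent uniform values to the atoms of a very fine finite partition of $X$. This defines a random function $\xi:X\to[0,1]$, and we pull $\cQ$ back along $x\mapsto(x,\xi|_{[x]})$.

For most pairs $x,x'$, the finitely many points whose bits are read from $x$ or $x'$ lie in distinct atoms. So the statistics of the pulled-back partition along finitely many $t_j$ have almost the correct mean and small variance. Fix a typical $\xi$, and let $\iota_m$ carry the pulled-back atoms approximately onto those of $\cQ$. Now refine $\cQ$.
\end{proof}

\begin{defn}
A treeing $\Psi$ of a free action of $G$ is \emph{rich} if the action is ergodic and $\Psi$ contains disjoint pairs of generators $V_k=\{v_k,v_k'\}$, $k\ge1$, with the following property. Each $V_k$ generates a strongly ergodic action of $\F_2$ on a set $Z_k$, and $0<\mu(Z_k)\to0$.
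\end{defn}

\begin{lem}\label{lem:rich}
The Bernoulli shift $X_G=[0,1]^G$ has a rich treeing.
\end{lem}

\begin{proof}
Take an ergodic hyperfinite subforest of a treeing. The other edges have mass $c-1>0$. Slide some of them to form pairs of permutations of sets whose measures tend to $0$. Each pair generates a free action of $\F_2$. By Theorem \ref{thm:known}(3) this action is strongly ergodic on some invariant set of positive measure, and we restrict the pair to that set.
\end{proof}

\begin{lem}\label{lem:lift}
Let $\Psi=(\psi_i)$ be a rich treeing of an action $\beta$ on $Y$. Let $\Theta:Y'\to Y$ be measure-preserving with non-atomic conditional measures. Suppose that for finitely many $i$ we are given a measure-preserving partial bijection $\psi_i'$ of $Y'$ with $\Theta\psi'_i=\psi_i\Theta$ on its domain. Then $\beta$ lifts to an action on $Y'$ with a rich treeing that contains the $\psi'_i$.
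\end{lem}

\begin{proof}
The map $\psi_i$ matches the $\Theta$-images of the measures on $\Theta^{-1}(\dom\,\psi_i)\setminus\dom\,\psi_i'$ and on the corresponding complement of the range. Since the conditional measures are non-atomic, $\psi_i'$ extends to a full lift of $\psi_i$.

Write $Y'=Y\times[0,1]$. For large $k$, lift $V_k$ to its product with a Bernoulli shift of $\F_2$, which is strongly ergodic by \eqref{eq:gap}. Lift the other generators arbitrarily. Because $\Psi$ is a treeing, these lifts define an action of $G$ over $\beta$, and they form a treeing of it. The action is ergodic because every orbit meets $\Theta^{-1}Z_k$.
\end{proof}

\begin{defn}
Let $R$ be an ergodic treeable relation of cost $c$ on $X$. A \emph{frame on $R$} is a pair $(\beta,K)$, where $\beta$ is a free action of $G$ on $X$ and $K$ is a finite graphing with finitely many labels. We require that $K$ be contained in a treeing of $R$, and also in a rich treeing of $\beta$, disjointly from the pairs $V_k$.
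\end{defn}

Thus $\gen K$ is a common free factor of $R$ and of the orbit relation of $\beta$. Nothing else about $\beta$ is tied to $R$. By Lemma \ref{lem:kurosh}, if $T$ is any treeing of $R$, then we may replace $K$ by any finite part of $T\cap\gen K$ with finitely many labels.

\section{A combinatorial lemma}\label{sec:comb}

In this section $\Psi$ is a treeing of a free action $\beta$ on $X$, and $\Phi_m\to\Psi$. Write $Y_m=Y_{\Phi_m}$. Subgraphings of $\hat\Phi_m$ are \emph{asymptotically full} if, for each $i$, the mass of the $i$-edges that they omit tends to $0$.

\begin{lem}\label{lem:inj}
There are asymptotically full subgraphings $\Phi_m^1\subset\hat\Phi_m$, each with finitely many labels, in which no nonempty non-backtracking path has trivial label. They depend only on the base point and the first layer of coordinates.
\end{lem}

\begin{proof}
By a diagonal argument, we may restrict to a finite set $I$ of generators with constant labels $\lambda_i$, fix $0<\eps<1$, and delete mass $O(\eps|I|)$ for large $m$.

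Consider the graph with vertex set $G$ and an edge $(g,i)$ from $g$ to $\lambda_ig$ for each $i\in I$. For $f:G\to\R$ put $df(g,i)=f(\lambda_ig)-f(g)$. Call $f$ \emph{Dirichlet} if $df\in\ell^2(G\times I)$. For $x\in X$ let $E_x=\{(g,i):\beta_gx\in\dom\,\psi_i\}$.

\medskip\noindent{\bf Claim 1.} For a.e.\ $x$, the restrictions $df|_{E_x}$ with $f$ Dirichlet are dense in $\ell^2(E_x)$.

\begin{proof}[Proof of Claim 1]
Let $\mathcal Z\subset\ell^2(G\times I)$ be the closed span of the finite cycles. Its orthogonal complement consists of the $df$ with $f$ Dirichlet. So we must show that $\mathcal N_x=\mathcal Z\cap\ell^2(E_x)$ is zero.

The treeing $\Psi$ induces a spanning tree on $G$ containing $E_x$. Take finite sets $S_L\uparrow G$ containing $1$ and the $\lambda_i$. Let $C_L\supset E_x$ be the set of edges $(g,i)$ whose endpoints are joined by a tree path inside $S_Lg$. Sending an edge to its path defines a bounded operator on $\ell^2(C_L)$. This operator is injective on $\ell^2(E_x)$, and it kills the closed span $\mathcal Z_L$ of the finite cycles in $C_L$. Hence $\mathcal N_x\cap\mathcal Z_L=0$.

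These are equivariant fields of subspaces, so they have finite von Neumann dimensions over $L^\infty(X)\rtimes G$, as in \cite{Ga02}. Thus $\dim\mathcal N\le\dim\mathcal Z-\dim\mathcal Z_L$. The right side tends to $0$, because every finite cycle lies in some $C_L$.
\end{proof}

Choose $k_1$ with $\sum_{k\ge k_1}100k^4(1-\eps)^k<\eps$, and put $\eta=1/(10k_1^2)$. By Claim 1 and separability there is a finite set $\cD$ of Dirichlet functions with the following property. For all edges $(x,\psi_ix)$ outside a set of mass $\eps$, some $f\in\cD$ has $\|df|_{E_x}-\delta_{(1,i)}\|_2\le\eta$. Fix $C\ge1$ with $\|df\|_2\le C$ for all $f\in\cD$. Let $k_0>k_1$ be large, depending on $\eps$, $I$ and $\cD$.

Given an edge $e$ of $\hat\Phi_m$, place its source at $1\in G$ and use the labels to map its component into $G$. Call $e$ \emph{good} if this map is injective on the ball of radius $2k_0+1$, and some $f_e\in\cD$ satisfies
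$$df_e(e)\ge 9/10,\qquad\sum_{e'\ne e}df_e(e')^2\le\eta^2,$$
the sum being over the edges of that ball. Goodness depends only on the labelled ball. So for large $m$, the edges that are not good have mass less than $2\eps$.

Call a non-backtracking path of good edges \emph{quiet} if $|df_e(e')|\le1/(10k^2)$ whenever $e,e'$ are $k\ge1$ steps apart on it. For every edge $e$ of a quiet path,
\begin{equation}\label{eq:quiet}
|f_e(\text{end})-f_e(\text{start})|\ge\frac9{10}-\frac2{10}\sum_{k\ge1}\frac1{k^2}>\frac12 .
\end{equation}
In particular a nonempty quiet path has nontrivial label. Let $N_k$ be the largest number of quiet paths of length $k$ with a common starting point and a common label.

\medskip\noindent{\bf Claim 2.} If $k_0$ is large enough, then $N_k\le e^{\eps k/4}$ for all $k\ge k_0$.

\begin{proof}[Proof of Claim 2]
Take such a family of paths, and map them into $G$ as paths from $1$ to their common label $g$. Let $\chi$ be the average of the resulting $1$-chains, so that $\|\chi\|_1\le k$. Call an edge \emph{heavy} if $|\chi|\ge1/(16C^2k)$ there. There are at most $16C^2k^2$ heavy edges, and the rest of $\chi$ has $\ell^2$-norm at most $1/(4C)$.

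Let $e$ be an edge of one of the paths, and translate $f_e$ to the position of $e$. By \eqref{eq:quiet}, $|\langle df_e,\chi\rangle|=|f_e(g)-f_e(1)|>1/2$. So some heavy edge $e'$ has $|df_e(e')|\ge1/(4k)$. Each $f\in\cD$ has at most $16C^2k^2$ edges where $|df|\ge1/(4k)$. Therefore $e$ has at most $256|\cD|C^4k^4$ possible positions in $G$.

Applying this to an edge at the middle of the path gives
$$N_k\le C'k^4N_{\lfloor k/2\rfloor}N_{\lceil k/2\rceil}\qquad(k\ge2),$$
with $C'\geq 1$ independent of $k_0$. Since $\lfloor k/2\rfloor\lceil k/2\rceil\ge k^2/5$, the numbers $b_k=625C'k^4N_k$ satisfy $b_k\le b_{\lfloor k/2\rfloor}b_{\lceil k/2\rceil}$. By goodness, $N_k\le1$ for $k\le2k_0$. Hence $b_k\le(625C'(2k_0)^4)^{k/k_0}$ for $k\ge k_0$.
\end{proof}

Consider a minimal non-backtracking path of good edges that is not quiet. Its end edges $e,e'$ are $k$ steps apart, and in one of the two orders they satisfy $|df_e(e')|>1/(10k^2)$. For a given $e$ we count these paths.
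\begin{itemize}
\item There are none with $k<k_1$, by the choice of $\eta$.
\item There are at most $100k^4$ with $k_1\le k\le k_0$, because $e$ is good.
\item If $k>k_0$, the image of $e'$ in $G\times I$ has at most $100C^2k^4$ possibilities, and the path is quiet without $e'$. So there are at most $400C^2k^4N_k\le e^{\eps k/2}$ of them, for large $k_0$.
\end{itemize}
Now delete the edges that are not good, and delete each edge independently with probability $\eps$. Then delete every $e$ for which one of the paths just counted survives. The last event has probability at most $\eps+\sum_{k>k_0}e^{-\eps k/2}<2\eps$. Every remaining non-backtracking path is quiet.
\end{proof}

\begin{prop}\label{prop:exact}
There are free actions $\beta_m$ of $G$ on $Y_m$ and asymptotically full subgraphings $\Phi^0_m\subset\hat\Phi_m$, each with finitely many labels, such that $\Phi_m^0$ is contained, with its labels, in a rich treeing of $\beta_m$.
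\end{prop}

\begin{proof}
Let $G$ act on $X_G$ by $(g\omega)(h)=\omega(hg)$. For $y,y'$ in the same component of $\Phi^1_m$, let $\kappa(y',y)$ be the label of the path from $y$ to $y'$. By Lemma \ref{lem:inj}, $\kappa(\cdot,y)$ is injective.

Regard the second layer at each vertex $y'$ as an independent family $(\xi(y',h))_{h\in G}$, and fix an enumeration of $G$. Define $\omega:Y_m\to X_G$ by $\omega(y)(g)=\xi(y',h)$, where $(y',h)$ is the solution of $g=h\kappa(y',y)$ with $h$ earliest. Distinct $g$ use distinct coordinates. So $\omega$ is measure-preserving and independent of the base point. It satisfies $\omega(y')=\kappa(y',y)\omega(y)$.

Let $(\tau_j)$ be a rich treeing of $X_G$. For $j\le m$, let $\tau'_j(y)$ be the point $y'$ of the component of $y$ with $\omega(y')=\tau_j\omega(y)$, when there is one. Lemma \ref{lem:lift} gives an action $\beta_m$ with a rich treeing containing the $\tau_j'$. Let $Q$ be the relation generated by the $\tau_j'$, and put $\Phi^0_m=\Phi_m^1\cap Q$. Since $Q\subset\gen{\Phi^1_m}$, Lemma \ref{lem:kurosh} extends $\Phi_m^0$ to a treeing of $Q$, which we substitute for the $\tau'_j$.

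It remains to see that $\Phi^0_m$ is asymptotically full. An edge of $\Phi^1_m$ at $y$ with label $g$ lies in $Q$ provided that the tree path from $\omega(y)$ to $g\omega(y)$ uses only $\tau_1,\dots,\tau_m$ and all its vertices lift to the component of $y$. For fixed $g$ this path lies in $S\omega(y)$ with high probability, for a suitable finite $S\subset G$. Since $\Psi$ generates the orbits of $\beta$, $\Phi_m\to\Psi$, and $\Phi^1_m$ is asymptotically full, the image of $\kappa(\cdot,y)$ contains $S$ with probability tending to $1$.
\end{proof}

\section{A transport lemma}\label{sec:transport}

The action $\beta_m$ lives on $Y_m$, which is built from the universal cover of $\Phi_m$. We now show how to pull such data back to $\hat X$.

Let $R$ be a treeable relation on $X$, let $\Phi$ be a finite graphing on $X$, and put $Y=Y_\Phi$. We do not assume that $\Phi\subset R$. Suppose we are given the following.
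\begin{itemize}
\item A subgraphing $B\subset\hat\Phi$ whose components, called \emph{blocks}, have bounded size. The \emph{shape} of the block $B_y$ of $y$ is the corresponding subtree of $\cT_{p(y)}$.
\item A subrelation $H\subset R$ with finite classes, and a subgraphing $A\subset\Phi$ with $\hat A\cap B=\emptyset$. We assume that $A$ and a treeing of $H$ together form a forest in $R$.
\item A partition of each block into \emph{sections}, depending only on the base point and the shape. Each section is either a single point or is mapped by $p$ bijectively onto an $H$-class.
\end{itemize}
Let $w_0(y)$ be the conditional probability, given $p(y)$, of the shape of $B_y$. Put
$$h=\int_Y\frac{-\log w_0(y)}{|B_y|}\,dy .$$

\begin{prop}\label{prop:transport}
There is a measure-preserving map $\Theta:\hat X\to Y$ over $X$, with non-atomic conditional measures, such that:
\begin{enumerate}
\item if $y'$ is in the section of $\Theta(\hat x)$, then $y'=\Theta(\hat x')$, where $\hat x'$ is the point over $p(y')$ in the $\hat R$-class of $\hat x$;
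\item for every $0<\theta\le1/2$, $\Theta$ commutes with the lifts of the edges of $A$ outside a set of edges of mass at most $2\theta|A|+3h/\theta^2$.
\end{enumerate}
\end{prop}

For a function $Q$ from $Y$ to a finite set, define
$$F(Q)=\int_XH_x(Q)\,d\mu(x)-\sum_{\phi\in\Phi}\int_{\dom\,\phi}I_x(Q;Q\circ\hat\phi)\,d\mu(x),$$
where entropy and mutual information are computed in the fiber over $x$. This is a relative form of the functional behind Bowen's $f$-invariant \cite{Bo10}. We need a version of the edge--vertex entropy inequality; the proof follows the method of Cs\'oka, Harangi and Vir\'ag \cite{CHV20}.

\begin{lem}\label{lem:entropy}
If $Q$ determines the first $r$ bits at the root, then $F(Q)\ge r\log2$.
\end{lem}

\begin{proof}
By continuity we may assume that $Q$ depends only on the base point and a fixed finite set of bits. Fix $x$, and order the bits on $\cT_x$ by independent uniform times. For a bit $b$ and a function $U$ of finitely many bits, let $J_b(U)$ be the mutual information between $b$ and $U$ given the earlier bits, averaged over the order. Then $H_x(U)=\sum_bJ_b(U)$, and $J_b(U,U')\ge\max(J_b(U),J_b(U'))$.

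Let $Q_u$ be the value of $Q$ at the vertex $u$, and put $f_b(u)=J_b(Q_u)$. It follows that $I_x(Q_u;Q_{u'})\le\sum_b\min(f_b(u),f_b(u'))$. Each $f_b$ is finitely supported. A nonempty finite subset of a tree has more vertices than edges, so integrating over level sets gives
$$\sum_uf_b(u)-\sum_{\text{edges }uu'}\min(f_b(u),f_b(u'))\ge\max_uf_b(u).$$
By mass transport, $F(Q)$ is at least the integral of the left side, summed over the bits $b$ at the root. For the first $r$ of these bits the right side is $\log2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transport}]
We reveal a point of $Y$ step by step, and imitate each step on $\hat X$.

Free groups are torsion-free, so distinct vertices of a block have distinct pairs (base point, shape). We can therefore order the edges leaving a block, using only this pair, in a way that does not depend on the vertex from which the block is viewed. Define the \emph{state} $Q_n$ of a block as follows.
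\begin{itemize}
\item $Q_0$ is its shape.
\item For odd $n$, $Q_n$ consists of $Q_{n-1}$ and one more bit at each of its vertices.
\item For even $n>0$, the block \emph{copies} across one of the edges leaving it, if there are any, these being used in cyclic order. That is, $Q_n$ consists of $Q_{n-1}$ and the state $Q_{n-1}$ of the block across that edge.
\end{itemize}
Viewed from a vertex $y$, the state is a finite-valued function $Q_n(y)$. The $Q_n$ and the base point together determine $y$.

Write $w(a)$ for the conditional probability of a state $a$ given the base point. Moving the root preserves the fiber measures, so this number is the same from every vertex of the block. For an edge of $\hat\Phi\setminus B$, write $w(a,b)$ for the conditional probability of the pair of states at its ends.

Let $(a,b)$ be such a pair at level $n-1$, and let $a^+,b^+$ be states at level $n$ extending $a$ and $b$. Put
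$$q(a^+,b^+)=w(a,b)\,r(a^+)\,r(b^+).$$
Here $r(a^+)=w(a^+)/w(a)$, unless the block of $a$ copies across this edge at step $n$. In that case $r(a^+)$ is $1$ if $a^+=(a,b)$ and $0$ otherwise. We define $r(b^+)$ symmetrically. So $q$ is the law that results when the two ends are extended independently. At level $0$ put $q(a^+,b^+)=w(a^+)w(b^+)$. Let
$$\rho_n=w(a^+,b^+)/q(a^+,b^+),$$
regarded as a function on the edges of $\hat\Phi\setminus B$.

The conditional expectation of $1/\rho_n$, given the base point and the level $n-1$ pair, is at most $1$. For $n=0$ this holds given the base point and the event that the edge is not in $B$. Hence $\log\rho_n$ has nonnegative conditional expectation, and $M_n=(\rho_0\cdots\rho_n)^{-1}$ is a supermartingale on $\hat A$, starting from $M_{-1}=1$.

\medskip\noindent{\bf Claim 1.} $\int_{\hat A}-\log M_n\le h$ for all $n$.

\begin{proof}[Proof of Claim 1]
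For the states at level $n$ put
$$S_n=\int_Y\frac{-\log w(Q_n(y))}{|B_y|}\,dy,\qquad G_n=\int_{\hat\Phi\setminus B}\log\frac{w(a,b)}{w(a)w(b)} .$$
On an edge of $B$ the pair of states has the same weight as either state, and a block has one more vertex than it has edges. So $F(Q_n)=S_n-G_n$. Also $S_0=h$ and $G_0=\int\log\rho_0$.

For odd $n$ we have $G_n-G_{n-1}=\int\log\rho_n$ and $S_n-S_{n-1}\le\log2$. For even $n>0$, each block whose state changes copies across exactly one edge. Therefore $G_n-G_{n-1}=\int\log\rho_n+S_n-S_{n-1}$. If $r$ bits have been revealed by step $n$, summing these identities gives
$$\sum_{k\le n}\int_{\hat\Phi\setminus B}\log\rho_k\le h+r\log2-F(Q_n)\le h,$$
by Lemma \ref{lem:entropy}. The edges outside $\hat A$ contribute a nonnegative amount.
\end{proof}

On $\hat A$ define $v_{-1}=1$ and $v_n=\min(1,v_{n-1}/\rho_n)$. Thus $v_n$ is a function of the base point and the level $n$ pair, and $v_n=\min_{-1\le k\le n}M_n/M_k$.

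\medskip\noindent{\bf Claim 2.} $\int_{\hat A}(1-v_n)\le2\theta|A|+3h/\theta^2$ for all $n$.

\begin{proof}[Proof of Claim 2]
Let $\sigma$ be the first time that $|M_k-1|>\theta$. The function $t-1-\log t$ is nonnegative, and it is at least $\theta^2/3$ when $|t-1|>\theta$. Its integral at $t=M_{\sigma\wedge n}$ is at most $h$, by optional stopping and Claim 1. So $\{\sigma\le n\}$ has mass at most $3h/\theta^2$. Off this set, $v_n\ge(1-\theta)/(1+\theta)\ge1-2\theta$.
\end{proof}

We now work on $\hat X$, using a fresh layer of coordinates for each random choice. First we divide the points into \emph{units} and give each unit a shape. Let $C$ be an $H$-class with more than one point. Moving the root shows that the probability $s$ of lying in a section over all of $C$, and the law of the block on this event, are the same over every point of $C$. With probability $s$, make $C$ a single unit and give it a shape with this law. Otherwise make each point of $C$ a unit, with an independent shape conditioned on its section being a point. A point that forms an $H$-class by itself is a unit with an unconditioned shape. Distinct $H$-classes are treated independently.

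Each unit is now identified with a section of its block. The $A$-edges at its points are identified with some of the edges leaving that block.

\medskip\noindent{\bf Claim 3.} We can give the units successively finer states, and choose decreasing sets of \emph{live} $A$-edges, so that the following holds at each level $n$. Condition on a base point $x$, and explore from its unit through live edges. The state at $x$ has law $w$. Each unexplored $A$-edge at a unit with state $a$ is, independently of the rest of the exploration, live and leads to state $b$ with probability
$$v_n(a,b)\,w(a,b)/w(a),$$
and is dead otherwise.

\begin{proof}[Proof of Claim 3]
Suppose this holds at level $n-1$. We extend the state $a$ of each unit. At an odd step, sample the new bits from their conditional law given $a$. At an even step there are three cases for the edge across which the block copies.
\begin{itemize}
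\item If it is a live $A$-edge of the unit, copy the state $b$ of the neighboring unit.
\item If it is a dead $A$-edge of the unit, sample $b$ with probability proportional to $(1-v_{n-1}(a,b))w(a,b)$.
\item Otherwise sample $b$ with probability proportional to $w(a,b)$.
\end{itemize}
In every case the new state $a^+$ has conditional law $w(a^+)/w(a)$. It depends only on $a$, on fresh randomness, and on what lies across at most one edge. So given $a^+$, the branches at the different $A$-edges are still independent. Checking the cases in the definition of $q$, an $A$-edge is live and leads to $b^+$ with probability
$$v_{n-1}(a,b)\,q(a^+,b^+)/w(a^+).$$
The same holds at level $0$, with all edges live and $v_{-1}=1$. Indeed, the units met in an exploration lie in distinct $H$-classes, by the forest hypothesis.

Now keep each live edge, independently, with probability $\min(1,\rho_n/v_{n-1})$. This is understood as $0$ when $w(a^+,b^+)=0$. The displayed probability becomes $v_n(a^+,b^+)w(a^+,b^+)/w(a^+)$, as required.
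\end{proof}

The states at $\hat x$ are consistent and have the correct law over $p(\hat x)$. So they determine a point $\Theta(\hat x)\in Y$, and $\Theta$ preserves the measure. Property (1) holds by construction. If an edge stays live forever, then the states at its ends form a pair of positive weight at every level, so $\Theta$ commutes with it. By Claims 3 and 2, this gives (2). Leaving one layer of $\hat X$ unused makes the conditional measures non-atomic.
\end{proof}

\section{Enlarging a frame}\label{sec:enlarge}

We first construct finite expanders that resemble a given strongly ergodic action, by a standard first-moment count. Distributions are compared in the $\ell^1$-norm.

\begin{lem}\label{lem:expander}
Let $\F_2=\gen{v,v'}$ act strongly ergodically on $(Z,\nu)$, and let $\eps>0$. There is $t>0$ such that the following holds for every finite partition $\cQ$ of $Z$ and every $\eta>0$. Let $W$ be a sufficiently large finite set, colored by the atoms of $\cQ$ with frequencies sufficiently close to $\nu$. Then $W$ has permutations $s,s'$ such that:
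\begin{enumerate}
\item the distribution of the colors of $(z,sz)$ is within $\eta$ of that of $(z,vz)$, and likewise for $s',v'$;
\item every $t$-invariant subset of $W$ has density less than $\eps$ or more than $1-\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\eta<t$. Permutations satisfying (1) exist, by rounding. Compose them with independent uniformly random color-preserving permutations. This does not affect (1).

Let $N=|W|$, and let $H_2$ be the binary entropy function. Fix $D\subset W$, and let $u$ be the conditional entropy of its indicator given the color. The set $sD$ is uniformly distributed among the sets with certain color counts. If one of these sets is within $tN$ of $D$, then there are at least $e^{N(u-H_2(t))-o(N)}$ of them. At most $e^{NH_2(t)}$ sets are that close to $D$. So $D$ is $t$-invariant with probability at most $e^{-2N(u-2H_2(t))+o(N)}$.

There are at most $e^{Nu}$ sets with the color counts of $D$, and only polynomially many color counts. Hence, with high probability, every $t$-invariant set has $u\le5H_2(t)$. Such a set is within density $5H_2(t)$ of a union of colors. By (1), the corresponding subset of $Z$ is $O(H_2(t))$-invariant. For small $t$, strong ergodicity gives (2).
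\end{proof}

\begin{prop}\label{prop:enlarge}
Let $(\beta,K)$ be a frame on $R$. Let $D\subset R$ be a finite graphing, $S\subset G$ a finite set, $\cP$ a finite partition of $X$ and $\eps>0$. Then there is a frame $(\beta',K')$ on $\hat R$ such that:
\begin{enumerate}
\item all but mass $\eps$ of the lifts of the edges of $D$ lie in $\gen{K'}$;
\item all but mass $\eps$ of the lifts of the edges of $K$ lie in $\gen{K'}$ and keep their labels;
\item for $g\in S$ and $P,P'\in\cP$, the set of $\hat x$ over $P$ such that $\beta'_g\hat x$ lies over $P'$ and is $\gen{K'}$-equivalent to $\hat x$ has measure at least $\mu(P\cap\beta_g^{-1}P')-\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T=K\sqcup E$ be a treeing of $R$, and let $\Psi=K\sqcup E'$ be a rich treeing of $\beta$. Both have mass $c$.

Up to mass $\eps/2$, the edges of $D$ are given by finitely many words in $T$, and the maps $\beta_g$, $g\in S$, by finitely many words in $\Psi$ whose letters have constant labels. Let $E_1\subset E$ and $E_1'\subset E'$ be the finite graphings formed by the letters outside $K$. Let $\eps_1$ be small compared with $\eps$ divided by the total length of these words.

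It suffices to find $\Phi_m\to\Psi$, agreeing with $\Psi$ on $K$, and for all large $m$ a frame $(\beta',K')$ on $\hat R$ with the following property:
\begin{itemize}
\item[$(*)$] Apart from mass $\eps_1$, the relation $\gen{K'}$ contains the lifts of $E_1$. Apart from mass $\eps_1$, it also contains, with their labels, the lifts of $K$ and of the generators of $\Phi_m$ that correspond to $E_1'$.
\end{itemize}

Put $M=|K|+|E_1|+|E_1'|$. Choose $\theta$ and then $\delta$ so that
\begin{equation}\label{eq:const}
2\theta M+12\delta/\theta^2+8\delta<\eps_1/2 .
\end{equation}
By richness, $E'$ contains a pair $V$ that acts strongly ergodically on a set $Z$ with $0<\mu(Z)<\delta$.

\medskip\noindent{\bf Step 1: two subforests.}
Let $t_K=\int|[x]_{\gen K}|^{-1}d\mu$. Some set $D_0\supset Z$ of measure at most $t_K+2\delta$ meets every component of $K$. Let $J\subset K$ be a pointer forest toward $D_0$. The \emph{level} of a component of $J$ is its distance, in $\Psi$ with these components contracted, from the components that meet $Z$. It is finite because $\beta$ is ergodic. For each component of positive level choose a \emph{pointer}, that is, an edge of $\Psi$ leading to the next lower level.

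Let $F$ consist of $J$ and the pointers. Each component of $F$ is finite and contains exactly one point of $Z$, its \emph{root}. Also $F\cap V=\emptyset$. Put $F_0=F\cap K$, so that $|F_0|\ge1-t_K-2\delta$.

Applying Theorem \ref{thm:known}(2) to $T$ with the components of $F_0$ contracted, we get an ergodic hyperfinite forest $H_\infty$ with $F_0\subset H_\infty\subset T$. A hyperfinite subforest of $K$ has mass at most $1-t_K$. So
$$d:=|(H_\infty\cap K)\setminus F_0|\le2\delta .$$
We have $|H_\infty|=1$, $|F|=1-\mu(Z)$ and $|V|=2\mu(Z)$. Hence either $E\setminus H_\infty$ and $E'\setminus(F\cup V)$ both have infinite mass, or
$$|E\setminus H_\infty|-|E'\setminus(F\cup V)|=d+\mu(Z)\in[0,3\delta].$$
In both cases we can choose $E_2\subset E\setminus H_\infty$ and a finite graphing $E_2'\subset E'\setminus(F\cup V)$ such that:
\begin{itemize}
\item $|E_2|=|E'_2|\le|E_1|+|E_1'|$;
\item $E_2'$ contains $E_1'\setminus(F\cup V)$;
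\item $E_2$ contains all but mass $4\delta$ of $E_1\setminus H_\infty$.
\end{itemize}
Cut the generators of $\Psi$ according to the sets introduced so far. We arrange in particular that each generator in $F\cap E'$ consists of pointers of a single level, directed downward. Finally, fix a small number $\eps_2>0$, to be specified in Step 4 in terms of these data.

\medskip\noindent{\bf Step 2: the graphings $\Phi_m$.}
Let $\cQ_m$ be finite partitions that increase to the Borel $\sigma$-algebra and refine $\{Z,X\setminus Z\}$. Say that $\phi$ \emph{mimics} $\psi$ if it has the same domain and the same label at each point, and maps $Q\cap\psi^{-1}Q'$ onto $\psi(Q)\cap Q'$ for all $Q,Q'\in\cQ_m$. Such maps converge to $\psi$ as $m\to\infty$.

Since $H_\infty$ is ergodic, we can mimic each generator in $F\cap E'$ by a map with graph in $\gen{H_\infty}$. This turns $F$ into a forest $F^m\subset\gen{H_\infty}$. Its components are again finite with one root in $Z$, because pointers keep their sources and levels. We can also mimic the generators of $E'_2$ by sliding the edges of $E_2$ along $H_\infty$.

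Next take a subforest $H^m\subset H_\infty$ with components of bounded size, called \emph{hubs}, and a finite index set $I_m$. Take them so large that each of the following holds apart from mass $1/m$.
\begin{itemize}
\item Each edge of $H_\infty$ lies in a hub, and each slide stays within a hub.
\item The intersection $W$ of a hub with $Z$, colored by $\cQ_m$, satisfies the hypotheses of Lemma \ref{lem:expander} for $\eps_2$ and $\eta=1/m$. We call such hubs \emph{admissible}.
\item Each component of $F^m$ lies in an admissible hub and uses only indices in $I_m$. We call such components \emph{admissible}.
\end{itemize}
On each such $W$ put the permutations given by Lemma \ref{lem:expander}, keeping the label that $V$ has at each point. This defines a pair $V^m\to V$.

Let $\Phi_m$ be obtained from $(\psi_i)_{i\in I_m}$ by making these replacements in $F\cap E'$, $E_2'$ and $V$. We take the $I_m$ increasing and exhaustive, and containing the indices of $K$, $E_2'$ and $V$. Then $\Phi_m\to\Psi$. Let $A\subset\Phi_m$ consist of $K\setminus H_\infty$ and those slid edges whose slides stayed within hubs. Then $|A|\le M$, and $A\cup H^m$ is contained in a treeing of $R$.

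\medskip\noindent{\bf Step 3: blocks and sections.}
Take $\beta_m$ and $\Phi_m^0$ from Proposition \ref{prop:exact}, and let $V^0=\hat V^m\cap\Phi^0_m$. Below, $o(1)$ refers to $m\to\infty$.

For all hubs outside a set of mass $o(1)$, the proportion of $\hat V^m$-edges over $W$ that are missing from $V^0$ is $o(1)$. The constant $t$ of Lemma \ref{lem:expander} does not depend on $m$. So by \eqref{eq:gap}, every $V^0$-invariant subset of $p^{-1}W$ has relative measure less than $2\eps_2$ or more than $1-2\eps_2$. Thus $V^0$ has an ergodic component $Y_W\subset p^{-1}W$ of relative measure at least $1-2\eps_2$.

Call $z\in W$ \emph{good} if $Y_W$ contains at least the fraction $1-\sqrt{\eps_2}$ of the fiber over $z$. All but a fraction $2\sqrt{\eps_2}$ of $W$ is good. By Theorem \ref{thm:known}(2) there is $B'\subset V^0$, with components of bounded size, such that the components meeting $Y_W$ are mostly distributed over $W$ almost exactly as $Y_W$ is. In each component of $B'$, choose as many disjoint \emph{transversals} as possible, using only its base point and shape. A transversal here is a set with exactly one point over each good $z\in W$, and no other points. For large $m$, the transversals cover all but a fraction $5\sqrt{\eps_2}$ of $p^{-1}Z$.

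Let $B$ consist of $B'$ and the lifts of the admissible components of $F^m$. Enlarge each transversal by the lifts of the admissible components rooted at its points. The resulting sets are the \emph{full sections}, and all other sections are single points. The full sections over a hub all project bijectively onto the same subset of it. Let $H$ be the relation whose nontrivial classes are these subsets. We are now in the setting of \S\ref{sec:transport}.

\medskip\noindent{\bf Claim.} $h\le4\mu(Z)$.

\begin{proof}[Proof of the claim]
A block with no vertex over $Z$ is a single point and has $w_0=1$. So $h=\int_{p^{-1}Z}(-\log w_0)/k$, where $k$ is the number of vertices of the block that lie over $Z$.

Given the base point, a shape is determined by which $\hat V^m$-edges it contains, and it meets at most $4k$ of these edges. Comparing with percolation of parameter $1/2$ gives $\sum_{\text{shapes}}2^{-4k}\le1$. Since $-\log w_0\le4k\log2+2^{-4k}/w_0$, we obtain $h\le(4\log2+1)\mu(Z)$.
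\end{proof}

\noindent{\bf Step 4: the new frame.}
Let $\Theta:\hat X\to Y_m$ be given by Proposition \ref{prop:transport}. Let $L$ be a treeing of the finite relation ``in the same section and joined by a path in $B\cap\Phi^0_m$''. Extend $L$ to a treeing of $\gen{B\cap\Phi_m^0}$, and substitute this for $B\cap\Phi^0_m$ in the rich treeing of $\beta_m$. The result is a rich treeing containing $L$ and $\hat A\cap\Phi_m^0$.

Let $K'\subset\hat R$ consist of:
\begin{itemize}
\item the $\Theta$-preimages of the edges of $L$, given by Proposition \ref{prop:transport}(1);
\item the lifts of $A$-edges which commute with $\Theta$ and are sent into $\Phi^0_m$.
\end{itemize}
The edges of the first kind form a forest inside the lifted hubs, so $K'$ is contained in a treeing of $\hat R$. Lemma \ref{lem:lift} provides an action $\beta'$ such that $(\beta',K')$ is a frame on $\hat R$.

Call $\hat x$ \emph{attached} if $\Theta(\hat x)$ lies in a full section and the lift of the $F^m$-path from $\Theta(\hat x)$ to its root lies in $\Phi^0_m$. Two attached points in the same lifted hub are $\gen{K'}$-equivalent. If they are joined by an edge of $F^m$, then this edge keeps its label.

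Since $F^m\to F$, for any $\eps_3>0$ there is a finite set of words, independent of $m$ and $\eps_2$, which lead all but measure $\eps_3$ of the points to their roots when $m$ is large. If there are $\ell$ such words, then the unattached points have measure at most $\eps_3+5\ell\sqrt{\eps_2}+o(1)$. Choose $\eps_3$ and then $\eps_2$ so small that, for large $m$, the edges of $K$, $E_1$ and of the generators of $\Phi_m$ corresponding to $E'_1\cup E_2'$ that have an unattached endpoint have total mass less than $\eps_1/4$.

We can now verify $(*)$. Apart from the edges with an unattached endpoint, the losses are as follows.
\begin{itemize}
\item Edges of $F^m$, including those of $F_0$, lie in $\gen{K'}$ with their labels, apart from mass $o(1)$.
\item Edges of $A$ lie in $K'$ with their labels, apart from mass $2\theta M+12\delta/\theta^2+o(1)$.
\item Edges of $E_1\cap H_\infty$ lie in hubs, and hence in $\gen{K'}$, apart from mass $o(1)$.
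\item An edge of $E_1\cap E_2$ lies in $\gen{K'}$ if its slid version lies in $K'$ and the four endpoints are attached.
\item We give up $V^m$, $(H_\infty\cap K)\setminus F_0$ and $E_1\setminus(H_\infty\cup E_2)$, which have total mass at most $8\delta$.
\end{itemize}
By \eqref{eq:const}, $(*)$ holds for large $m$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:gen}}\label{sec:proof}

Proposition \ref{prop:enlarge} produces frames that depend on the random coordinates of $\hat X$. The next lemma removes most of this dependence.

\begin{lem}\label{lem:derandom}
Let $G$ be non-amenable, let $T$ be a treeing of $R$, and let $(\beta,K)$ be a frame on $\hat R$ with $K\subset\hat T$. Let $\cP$ be a finite partition of $X$, $r\ge1$ and $\eps>0$. Then there is a labelled subgraphing $L\subset T$, with the same indices and labels as $K$, such that:
\begin{enumerate}
\item the distribution of the labelled $r$-ball of $L$, with its vertices colored by $\cP$, is within $\eps$ of the corresponding distribution for $K$;
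\item there is a frame $(\beta',K')$ on $\hat R$ with $K'\subset\hat L$, with the same labels, and $|\hat L\setminus K'|<\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Psi\supset K$ be a treeing of $\beta$, and take $\iota_m$ from Lemma \ref{lem:AW}. We may assume that each generator $\psi_i\in K$ has a constant label and is the restriction of some $\hat t_j$. Let $\phi_i^m$ be the restriction of $t_j$ to $\iota_m^{-1}(\dom\,\psi_i)$, with that label. These maps form $L_m\subset T$. For the other $i\le m$ put $\phi^m_i=\iota_m^{-1}\psi_i\iota_m$. Then $\iota_m\Phi_m\iota_m^{-1}\to\Psi$, so $L_m$ satisfies (1) for large $m$.

Apply Proposition \ref{prop:exact}. Then apply Proposition \ref{prop:transport} with $B$ empty, $H$ trivial and $A=L_m$. Here $h=0$, so $\Theta$ commutes with all of $\hat L_m$. Let $K'$ be the part of $\hat L_m$ that $\Theta$ sends into $\Phi^0_m$. Lemma \ref{lem:lift} gives (2) for large $m$.
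\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
If $G$ is amenable then $R$ is hyperfinite, so it is generated by a free action $a$ of $G$ \cite{OW80}. The conjugates of $a$ are dense in $A(G,X,\mu)$, and the full group of $R$ is weakly dense in $\Aut(X,\mu)$ (see \cite{Ke10}). Hence the conjugates of $a$ by the full group are dense, and they generate $R$.

Now let $G=\{g_1,g_2,\dots\}$ be non-amenable. Fix a treeing $T=(t_j)$ of $R$, an action $b$, a finite partition $\cP$, a finite set $S\subset G$ and $\eps>0$.

Consider the projection $X_G\times X\to X_G$. Lift finitely many generators of a rich treeing of $X_G$ by means of the product of the shift with $b$, and apply Lemma \ref{lem:lift}. If enough generators are used, the resulting action agrees with the product action on $S$ outside a set of small measure. Transfer it to $X$ by an isomorphism that sends $X_G\times P$ to $P$ for each $P\in\cP$. We obtain a frame $(\beta^0,\emptyset)$ on $R$ with $\beta^0$ in the neighborhood \eqref{eq:nbhd}.

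\medskip\noindent{\bf Claim.} Let $(\beta,K)$ be a frame on $R$ or on $\hat R$, let $n\ge1$ and let $\eta>0$. There is a frame $(\beta',K')$ on $\hat R$ with $K'\subset\hat T$ such that the following hold, with errors of mass at most $\eta$.
\begin{enumerate}
\item $K'$ contains $\hat t_1,\dots,\hat t_n$.
\item For $g\in S\cup\{g_1,\dots,g_n\}$, each point begins a $K'$-path with label $g$.
\item If the given frame is on $R$ and $g\in S$, then the points over $P$ whose path in (2) ends over $P'$ have measure at least $\mu(P\cap\beta_g^{-1}P')$.
\item If $K\subset\hat L$, with the same labels, for a labelled subgraphing $L\subset T$, then $K'$ contains all but mass $|\hat L\setminus K|$ of $\hat L$, with its labels.
\end{enumerate}

\begin{proof}[Proof of the claim]
One application of Proposition \ref{prop:enlarge} gives a frame $(\beta^1,K_1)$ for which (2)--(4) hold with pairs in $\gen{K_1}$ in place of $K'$-paths and $K'$-edges. Each of the pairs involved is joined by a path in $K_1$ and by a path in $\hat T$. Apart from small mass, these paths are given by finitely many words.

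Apply Proposition \ref{prop:enlarge} again. Let $D$ consist of $\hat t_1,\dots,\hat t_n$ and the $\hat t_j$ in these words, and take the tolerance small compared with the total length of the words. In the resulting frame $(\beta',K_2)$, most of the pairs keep their labels, and their $\hat T$-paths consist of edges in $\gen{K_2}$. Let $K'$ be a large finite part of $\hat T\cap\gen{K_2}$.
\end{proof}

Starting from $(\beta^0,\emptyset)$, apply the claim and Lemma \ref{lem:derandom} alternately. We obtain finite labelled subgraphings $L_n\subset T$, integers $r_n$ and numbers $\eps_n>0$ such that:
\begin{enumerate}
\item[(a)] $L_n$ contains $t_1,\dots,t_n$ apart from mass $2^{-n}$;
\item[(b)] for $i\le n$, all but measure $2^{-n}$ of the points begin an $L_n$-path of length at most $r_n$ with label $g_i$;
\item[(c)] the points that begin a nonempty non-backtracking $L_n$-path of length at most $n$ with trivial label have measure less than $2^{-n}$;
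\item[(d)] for $g\in S$ and $P,P'\in\cP$, the points of $P$ joined to $P'$ by an $L_1$-path of length at most $r_1$ with label $g$ have measure at least $\mu(P\cap b_g^{-1}P')-2\eps$;
\item[(e)] $L_{n+1}$ contains all but mass $\eps_n$ of $L_n$, with its labels;
\item[(f)] for $k\le n$, the product of $\eps_n$ with the total length of all words of length at most $r_k$ in the generators of $L_k$ is less than $2^{-n}\eps$.
\end{enumerate}
The choices at stage $n$ are made in the following order. The claim, with $\eta$ small compared with $2^{-n}$, $\eps$ and $\eps_{n-1}$, gives a frame $(\beta^n,K_n)$. This determines $r_n$ and the number of generators of $L_n$, so we can choose $\eps_n<\min(2^{-n},\eps_{n-1}/3)$ satisfying (f). We then apply Lemma \ref{lem:derandom}, with radius $\max(r_n,n)$, a tolerance much smaller than $\eps_n$, and a partition that refines $\cP$ and the domains of the generators of $L_{n-1}$. This gives $L_n$, and a frame that contains all but mass $\eps_n/3$ of $\hat L_n$, which is the input for the next stage. Property (c) holds because nonempty non-backtracking paths in $K_n$ have nontrivial labels.

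By (a), (e) and the Borel--Cantelli lemma, almost every edge of $T$ lies in $L_n$ for all large $n$, with an eventually constant label. The limiting labels define a cocycle $\kappa:R\to G$. By (c), $\kappa(\cdot,x)$ is injective on the class of $x$. By (b), (e) and (f), it is onto $G$. Define $a_gx$ to be the point $y$ with $\kappa(y,x)=g$. Then $a$ is a free action of $G$ whose orbit relation is $R$.

By (d), (e) and (f), $\mu(P\cap a_g^{-1}P')\ge\mu(P\cap b_g^{-1}P')-3\eps$ for all $g\in S$ and $P,P'\in\cP$. Both $\mu(P\cap a_g^{-1}P')$ and $\mu(P\cap b_g^{-1}P')$ sum to $1$ over $P,P'$. So they differ by at most $3\eps|\cP|^2$. Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:OW}]
Let $a$ be a free action of $G$. Its ergodic components are non-atomic, because $G$ is infinite. So we may write its space as $\Omega\times X$, where $\Omega$ is a probability space, possibly with atoms, and $a$ acts on each fiber $\{z\}\times X$ by a free ergodic action $a^z$. The orbit relation of $a^z$ is treeable and has the cost of $G$.

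Fix a neighborhood \eqref{eq:nbhd} of an action $b$. By Theorem \ref{thm:gen}, for a.e.\ $z$ there is a free action $\tilde a^z$ in this neighborhood with the same orbits as $a^z$. These conditions on the pair $(z,\tilde a^z)$ are Borel. By the Jankov--von Neumann theorem we may therefore choose $\tilde a^z$ measurably in $z$.

Together the $\tilde a^z$ form an action $\tilde a$ on $\Omega\times X$ with the same orbits as $a$. Its statistics on the partition $\{\Omega\times P:P\in\cP\}$ are averages of those of the $\tilde a^z$. Conjugating $\tilde a$ by an isomorphism $\Omega\times X\to X$ that sends each $\Omega\times P$ to $P$ gives an element of $[a]_{OE}$ satisfying \eqref{eq:nbhd}. This proves Theorem \ref{thm:main}.

If $G'$ has the same cost as $G$, the same argument applies with Theorem \ref{thm:gen} for $G'$. It gives a free action of $G'$ with the orbits of $a$. The last assertion of the corollary holds because cost is an orbit-equivalence invariant.
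\end{proof}

\end{document}
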